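\documentclass[12pt]{article}
\usepackage{amsfonts,amsmath,amssymb}
\def\proof{\noindent{\bf Proof:}\hskip10pt}
\def\proofof#1{\noindent{\bf Proof of #1:}\hskip10pt}
\def\QED{\hfill $\Box$\medskip}
\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\f{\mathcal{F}_n}
\def\e{{\rm e}}
\def\d{{\rm d}}
\def\ii{{\rm i}}
\def\t{{\bf t}_n}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{Fires on trees: local limit theorem and\\ largest fireproof components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Bertoin's fire dynamics on a uniform Cayley tree with $n$ vertices, for all firing rates $1/n\ll r\ll 1$. We prove a local limit theorem for the number of fireproof vertices and find the exact speed of convergence in Wasserstein distance. We then show that, given its vertices and its number of trees, the fireproof forest is a uniform rooted forest whose roots have been forgotten. This leads to limit laws for its largest trees in the whole range of rates. The giant component breaks up when $r$ is of order $1/(\sqrt n\ln n)$. For $r=n^{-1/2}$, the largest tree has size $\sim 16\,n\ln\ln n/\ln^2 n$, with randomly shifted Gumbel fluctuations.
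\end{abstract}

\section{Introduction}

Bertoin \cite{B} introduced the following model of forest fires. The edges of a finite tree start out flammable. Each flammable edge turns fireproof at rate $1$ and ignites at rate $r$, and a fire instantly consumes all the flammable edges that it can reach through flammable edges. In the end, the endpoints of burnt edges are declared burnt and the other vertices fireproof. We run these dynamics on a uniform random tree $\t$ on $[n]=\{1,\ldots,n\}$. We write $\f$ for the forest induced by the fireproof vertices, $I_n$ for its number of vertices and $K_n$ for its number of trees. We set $p=r/(1+r)$ and $q=1-p$, and let $p$ depend on $n$ in such a way that
\begin{equation}\label{H}
p\to0\qquad\hbox{and}\qquad np\to\infty .
\end{equation}
This is the natural range: if $p$ stays away from $0$ then $\E(I_n)$ is bounded, and if $np$ is bounded then so is the mean number of fires.

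The main theorem of \cite{B} is a phase transition for $I_n/n$ at $r=n^{-1/2}$, with an explicit limit at criticality. Marzouk \cite{M} found the scaling limits on both sides of the transition, as well as the limiting sizes of the burnt trees. Let $Z$ be a standard Gaussian variable and $D(a)=Z^2/(Z^2+a^2)$. Theorem 1 of \cite{B}, the remark that closes Section 3 there, and Theorems 1 and 2 of \cite{M} state that under \eqref{H}, in distribution,
\begin{equation}\label{known}
\begin{array}{ll}
(np)^{-2}(n-I_n)\to Z^{-2}&\hbox{if } p\sqrt n\to0,\\[2pt]
I_n/n\to D(a)&\hbox{if } p\sqrt n\to a\in(0,\infty),\\[2pt]
p^2I_n\to Z^2&\hbox{if } p\sqrt n\to\infty.
\end{array}
\end{equation}
Less is known about the trees of $\f$. For $r=n^{-\alpha}$, it is shown in \cite{B} that with high probability the largest one has size $\sim n$ when $\alpha>1/2$, and size between $n^{1-\varepsilon}$ and $\varepsilon n$ when $\alpha=1/2$; see also \cite{M}. For related work on other families of trees we refer to \cite{BM,M2}.

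Our first result replaces the three limits in \eqref{known} by a single local limit theorem, so that $I_n$ is close in total variation to $\lceil nD(p\sqrt n)\rceil$. It also gives an asymptotic equivalent of the Wasserstein distance between them. In particular, the error in Bertoin's critical limit theorem has exact order $n^{-1/2}\ln n$.

We then identify the conditional law of $\f$ given its vertices and $K_n$, for every $n$ and $r$, and deduce limit laws for the largest fireproof trees throughout \eqref{H}. There is a second phase transition. In the window $r\sim 2a/(\sqrt n\ln n)$ almost all vertices are still fireproof, but the giant component splits according to the fragmentation of Aldous and Pitman \cite{AP} at time $a$. The logarithm is foreshadowed by Lemma 4 of \cite{B}. Beyond the window the largest trees have Gumbel statistics, and for $p$ of order at least $n^{-1/2}$ their size is $\sim 4\ln\ln(1/p)/(p\ln (1/p))^2$. Our arguments rest on exact identities for Cayley trees, and we do not treat other trees.

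Section 2 collects facts on random forests and random cuts, and compares the model with a solvable variant in which fires start at vertices. Section 3 deals with the number of fireproof vertices, and Section 4 with the components of $\f$.

\section{Preliminaries on random forests and random cuts}

In all estimates we assume $p\le1/2$. The letters $c,C$ denote positive constants which do not depend on $n$ or $p$ and may change from line to line. We write $(x)_j=x(x-1)\cdots(x-j+1)$ and
$$M=\min(n,p^{-2}),\qquad N=pM=\min(np,1/p).$$
The series $T(z)=\sum_{n\ge1}n^{n-1}z^n/n!$ satisfies $T=z\e^T$ and $zT'=T/(1-T)$. Lagrange's formula reads
\begin{equation}\label{Lag}
[z^n]\Phi(T(z))=n^{-1}[y^{n-1}]\Phi'(y)\e^{ny}.
\end{equation}

\subsection{Uniform rooted forests}

Consider the forests with $k$ trees on a given set of $m$ vertices. Let $\Pi_{m,k}$ be the law which gives each of them a probability proportional to the product of the sizes of its trees. This is the law of a uniform rooted forest after the roots are forgotten. We use two facts from Pavlov \cite{Pav} and Pitman \cite{Pi}; see also Lemma 5 in \cite{B}.

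First, deleting $k-1$ uniformly chosen edges from a uniform tree on $m$ vertices produces $\Pi_{m,k}$. Hence deleting one further uniform edge turns $\Pi_{m,k}$ into $\Pi_{m,k+1}$. A given path with $\ell$ edges lies in the uniform tree with probability $(\ell+1)m^{-\ell}$, and then survives the deletions with probability $(m-k)_\ell/(m-1)_\ell$. So under $\Pi_{m,k}$ the mean number of oriented paths with $\ell\ge0$ edges is
\begin{equation}\label{paths}
(\ell+1)\,m\,(m-k)_\ell\,m^{-\ell}.
\end{equation}

Second, given their vertex sets, the trees are independent and uniform. For any $s\in(0,1]$, their sizes in random order are distributed as $k$ independent Borel$(s)$ variables conditioned to have sum $m$. The probability of the conditioning event is
\begin{equation}\label{BT}
b_{s,k}(m)=\frac km\,\P\big({\rm Poisson}(sm)=m-k\big),
\end{equation}
and $b_{s,1}$ is the Borel$(s)$ law. By Stirling's formula, uniformly in $s$ as $j\to\infty$,
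\begin{equation}\label{Borel}
b_{s,1}(j)=s^{-1}(s\e^{1-s})^j\,b_{1,1}(j)\sim s^{-1}(s\e^{1-s})^j(2\pi j^3)^{-1/2}.
\end{equation}

Three limiting sequences will occur. Let $J_1>J_2>\cdots$ be the atoms of a Poisson measure on $(0,\infty)$ with intensity $(2\pi x^3)^{-1/2}\d x$; their sum has the law of $Z^{-2}$. Let $G_1>G_2>\cdots$ be the atoms of a Poisson measure on $\mathbb R$ with intensity $\e^{-x}\d x$; thus $G_1$ is a standard Gumbel variable. Finally, let ${\bf A}(a)$ be the ranked sequence of masses obtained by cutting the Brownian continuum random tree at rate $a$ per unit length. It has sum $1$, and a size-biased pick from it has the law of $D(a)$, see \cite{AP}. We set
$$v(\Lambda)=\ln\Lambda-\tfrac32\ln\ln\Lambda-\ln(2\sqrt\pi).$$
Convergence of random sequences is meant in the sense of finite-dimensional distributions. The next lemma is essentially classical \cite{Pav,AP}. We prove (i) and (iii) in the form that we need.

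\begin{lemma}\label{L1}
Let $F_1\ge F_2\ge\cdots$ be the sizes of the trees under $\Pi_{m,k}$. Set $t=k/m$ and $\Lambda=k^2/m$, and let $k\to\infty$.

\noindent{\rm (i)} If $\Lambda\to0$, then $k^{-2}(m-F_1,F_2,F_3,\ldots)\to(\sum_jJ_j,J_1,J_2,\ldots)$.

\noindent{\rm (ii)} If $\Lambda\to a^2$ with $0<a<\infty$, then $m^{-1}(F_1,F_2,\ldots)\to{\bf A}(a)$.

\noindent{\rm (iii)} If $\Lambda\to\infty$ and $t\ln\Lambda\to0$, then $(\frac12t^2F_j-v(\Lambda))_{j\ge1}\to(G_j)_{j\ge1}$.
\end{lemma}

\proof Part (ii) is due to Aldous and Pitman \cite{AP}; see also Chapter 5 of \cite{RFC}.

(i) Fix $A>0$. When $m-F_1\le Ak^2<m/2$, the largest tree is unique. So on sequences with sum $u\le Ak^2$, the law of $(F_2,\ldots,F_k)$ has density $k\,b_{1,1}(m-u)/b_{1,k}(m)$ with respect to that of $k-1$ ranked independent Borel$(1)$ variables. This density tends to $1$ uniformly, by \eqref{BT}. By \eqref{Borel} and the classical stable limit theorem, the ranked independent variables and their sum, divided by $k^2$, converge jointly to $(J_j)$ and $\sum_j J_j$. It remains to let $A\to\infty$.

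(iii) Take $s=1-t$ and write $j=2t^{-2}(v(\Lambda)+u)$, so that $u$ runs over a grid of mesh $t^2/2$. Since $kt=\Lambda$ and $t\ln\Lambda\to0$, \eqref{Borel} gives
$$k\,b_{s,1}(j)\sim\tfrac12t^2\e^{-u}\ \hbox{ for bounded }u,\qquad k\,b_{s,1}(j)\le Ct^2\e^{-u}\ \hbox{ for }u\ge0 .$$
The mean number of $h$-tuples of distinct trees with sizes $j_1,\ldots,j_h$ is
$$(k)_h\,\frac{b_{s,k-h}(m-\sigma)}{b_{s,k}(m)}\prod_{l=1}^hb_{s,1}(j_l),\qquad \sigma=j_1+\cdots+j_h .$$
If $\sigma=O(t^{-2}\ln\Lambda)$, then $\sigma=o(m)$, and the Poisson variable in the numerator deviates from its mean by $h-t\sigma=o(\sqrt m)$. So the ratio tends to $1$. The factorial moments therefore converge, which gives the Poisson limit on bounded intervals.

It remains to exclude larger trees. For $h=1$ and $\sigma\le m/2$ the ratio is bounded, so the mean number of trees with $u>A$ and size at most $m/2$ is $O(\e^{-A})$. Summing \eqref{paths} over $\ell$ gives $\E(\sum_j F_j^2)\le m/t^2$, whence $\P(F_1>m/2)\le4/\Lambda\to0$. \QED

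\subsection{Records and fireproof paths}

As in \cite{B}, give the edges independent exponential clocks of rate $1+r$ and independent marks, {\it hot} with probability $p$ and {\it cold} otherwise. A flammable edge whose clock rings ignites if it is hot and turns fireproof if it is cold. Following Janson \cite{J}, call an edge $e$ a {\it record} for a vertex $x$ if it rings first on the path from $x$ to $e$, with $e$ included.

A vertex is burnt if and only if it has a hot record. Indeed, a fire that starts at $e$ and burns $x$ travels through edges which have not yet rung. Conversely, let $e$ be a hot record for $x$. A fire reaches the path from $x$ to $e$ no later than when $e$ rings. No edge of the path is fireproof at that time, so the whole path burns.

Recall that $r=p/q$ and put
$$H(y)=y(1-qy)^r,\qquad\hbox{so that}\qquad H'(y)=(1-y)(1-qy)^{r-1}.$$

\begin{lemma}\label{L2}
For $\ell\ge0$, the mean number of oriented paths with $\ell$ edges in $\f$ is
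$$n!\,n^{2-n}\,q^\ell\,[z^n]H(T(z))^{\ell+1}.$$
\end{lemma}

\proof We start with the decomposition at the first cut, as used by Meir and Moon \cite{MM} and Panholzer \cite{Pan}. Let $h_n$ be the probability that the root of a uniform rooted tree of size $n$ is fireproof, and $h(z)=\sum_n n^{n-1}h_nz^n/n!$. For $n\ge2$, the first edge to ring must be cold. It splits the tree into a rooted tree with a marked vertex, whose root must be fireproof, and an arbitrary rooted tree. Hence $zh'-h=q\,Tzh'$. This equation and $h_1=1$ determine $h$, and $H(T(z))$ satisfies both. So $h=H(T)$.

A tree with a distinguished oriented path of $\ell$ edges is the same as a sequence of $\ell+1$ rooted trees, whose roots form the path. By the record criterion, the path lies in $\f$ if and only if its edges are cold and each root is fireproof for the dynamics restricted to its own tree. These events are independent, and the formula follows. \QED

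\subsection{Fires that start at vertices}

Cutting a Cayley tree at vertices rather than edges leads to exact identities in law, as shown by Addario-Berry, Broutin and Holmgren \cite{ABH} and by Broutin and Wang \cite{BW}. We use this idea through a pathwise comparison with the edge dynamics.

Root $\t$ at $1$. Give every other vertex the clock and the mark of the edge to its parent, and give the root an independent clock and mark. Call $x$ {\it spared} if there is no hot vertex $x'$, possibly equal to $x$, which rings first among the vertices of the path from $x$ to $x'$. Let $Q_n$ be the number of spared vertices.

Suppose that such an $x'$ exists and is not the root. Every edge of the path carries the clock of one of its endpoints, so the edge from $x'$ to its parent is a hot record for $x$. Consequently
\begin{equation}\label{dom}
I_n\le Q_n\quad\hbox{whenever the root is cold.}
\end{equation}
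Note that the mark of the root is independent of $I_n$. We also introduce $Y_n=nD(p\sqrt n)$, which has density
$$\gamma_n(u)=\frac{p}{\sqrt{2\pi u(1-u/n)^3}}\exp\left(-\frac{p^2u}{2(1-u/n)}\right),\qquad 0<u<n .$$

\begin{lemma}\label{L3}
{\rm (i)} We have $\P(Q_n=0)=p$ and, for $0<i<n$,
$$\P(Q_n=i)\ge\gamma_n(i)\exp\left(-\frac1i-\frac{1+pi}{n-i}-p^3i\right).$$
{\rm (ii)} For every integer $d\ge1$, $\E(I_n^d)\le2\,\E(Q_n^d)\le C_dM^d$.

\noindent{\rm (iii)} Set $\pi_j=(j+1)(n-1)_j\,n^{-j}$, so that $\sum_{j\ge0}\pi_j=n$ and $\pi_j\le(j+1)\e^{-j^2/2n}$. Then
$$\E(Q_n)=\sum_{j\ge0}\pi_jq^{j+1},\qquad \E(I_n)=\sum_{j\ge0}\pi_jq^j\prod_{l=1}^j\left(1-\frac rl\right).$$
In particular $\E(n-I_n)\le Cpn^{3/2}$.
\end{lemma}

\proof (i) Consider the first vertex to ring. If it is hot, no vertex is spared. If it is cold, it is spared and the subtrees attached to it behave independently. Thus $R=\sum_nn^{n-1}\E(u^{Q_n})z^n/n!$ solves $R=pT+quz\e^R$, that is $R=pT+T(quz\e^{pT})$. Formula \eqref{Lag} then gives, with $x=i/n$,
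\begin{equation}\label{lawQ}
\P(Q_n=i)=p\binom ni(qx)^i(1-qx)^{n-i-1},\qquad 0\le i\le n .
\end{equation}
(This is the law of the size of the root cluster for site percolation on $\t$, which serves in \cite{M} to identify scaling limits.) With $y=i/(n-i)$, the right-hand side equals
$$\frac p{1-x}\binom nix^i(1-x)^{n-i}\cdot q^i(1+py)^{n-i-1}.$$
Apply Stirling's bounds, $\ln q\ge-p-p^2/2-p^3$, and $py-(py)^2/2\le\ln(1+py)\le py$.

(ii) By \eqref{dom} and $Q_n\le n$, it suffices to bound $\E((p^2Q_n)^d)$. Let $i\ge1$ and $w=1-qx$. Then
$$\ln\frac{x^i(1-x)^{n-i}}{(qx)^iw^{n-i}}=n\int_{qx}^x\frac{x-u}{u(1-u)}\,\d u\ge\frac{p^2i}{2w}.$$
Since $w\le1$, we have $(p^2i)^dw^{-1}\e^{-p^2i/2w}\le C_d\e^{-p^2i/4}$. So \eqref{lawQ} yields
$$(p^2i)^d\,\P(Q_n=i)\le C_d\,p\left(i^{-1/2}+(n-i+1)^{-1/2}\right)\e^{-p^2i/4}.$$
By the rearrangement inequality, the sum over $i$ is at most $2C_d\,p\sum_ii^{-1/2}\e^{-p^2i/4}$, which is bounded.

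(iii) By \eqref{Lag}, $\pi_j=n!\,n^{1-n}[z^n]T^{j+1}$. Expand $\partial_uR|_{u=1}=qT/(1-qT)$ and $zh'=T(1-qT)^{r-1}$ in powers of $T$ to get the two formulas. Finally $\E(n-I_n)\le\sum_j\pi_j(p+r)j\le Cpn^{3/2}$. \QED

\section{Sharp asymptotics for the density of fireproof vertices}

We write $W(X,X')$ for the Wasserstein distance between the laws of $X$ and $X'$, that is the infimum of $\E|X-X'|$ over all couplings. Recall that $Y_n=nD(p\sqrt n)$ and $M=\min(n,p^{-2})$. The mean $\E(Y_n)$ is of order $M$.

\begin{theorem}\label{T1} Assume \eqref{H}.

\noindent{\rm (i)} Uniformly over the integers $i$ such that $p^2i/(1-i/n)$ lies in a given compact subset of $(0,\infty)$,
$$\P(I_n=i)\sim\frac{p}{\sqrt{2\pi i(1-i/n)^3}}\exp\left(-\frac{p^2i}{2(1-i/n)}\right).$$
The total variation distance between the laws of $I_n$ and $\lceil Y_n\rceil$ tends to $0$.

\noindent{\rm (ii)} We have $W(I_n,Y_n)=\frac12\,p\ln(M)\,\E(Y_n)+O(pM)$. In particular, for $r=n^{-1/2}$,
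$$W\big(I_n/n,\,D(1)\big)=\frac{\E(D(1))}2\,\frac{\ln n}{\sqrt n}+O(n^{-1/2}).$$
\end{theorem}

For (i) we need an integrable bound on a Fourier transform. The density $\gamma_n$ is unbounded near $0$, so we first damp the small values of $I_n$.

\begin{lemma}\label{L4}
For $|\theta|\le\pi$, we have $\left|\E\left((I_n/M)^8\e^{\ii\theta I_n}\right)\right|\le C/(1+N^4\theta^2)$.
\end{lemma}

\proof By symmetry and Lemma \ref{L3}(ii), we may assume that $x=N^2\theta$ exceeds a large constant. We shall stop the dynamics at a time when $I_n$ is a sum of many independent terms.

Call {\it active forest} the graph formed by the currently unburnt vertices and flammable edges. Given the history of its vertex set and of its number of trees, it has a law of the form $\Pi_{m,k}$ as long as it is not empty. This follows by induction on the steps. A cold step deletes a uniform edge, which turns $\Pi_{m,k}$ into $\Pi_{m,k+1}$. A hot step removes a given tree of size $j$ with probability $(j-1)/(m-k)$. Given the vertices removed, the probability of the remaining forest is then still proportional to the product of the sizes of its trees.

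Fix $k=2\lceil x^{1/4}/p\rceil$ and stop when the active forest first has $k$ trees. Let $\mathcal E$ be the event that this happens and that the forest then has $m\ge4k/\sqrt\theta$ vertices. The number of trees starts at $1$, moves by $\pm1$ and ends at $I_n$. Therefore
\begin{equation}\label{off}
I_n\le4k/\sqrt\theta\le16Mx^{-1/4}\qquad\hbox{outside }\mathcal E.
\end{equation}
On $\mathcal E$, let $\beta_1,\ldots,\beta_k$ be the sizes of the trees in random order. Given these, $I_n$ is a sum of independent variables distributed as $I_{\beta_1},\ldots,I_{\beta_k}$, with the same $p$. Put $g(j)=\max(|\E(\e^{\ii\theta I_j})|,1/2)$. Each monomial in the expansion of $I_n^8$ involves at most eight summands, so
\begin{equation}\label{prod}
\left|\E(I_n^8\e^{\ii\theta I_n}\mid\beta_1,\ldots,\beta_k)\right|\le2^8\,\E(I_n^8\mid\beta_1,\ldots,\beta_k)\prod_{l=1}^kg(\beta_l).
\end{equation}

Now fix $m\ge4k/\sqrt\theta$ and take $s=1-k/m\ge1/2$. We claim that
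\begin{equation}\label{gap}
\sum_jb_{s,1}(j)(1-g(j))\ge cp .
\end{equation}
By \eqref{Borel}, $b_{s,1}(j)\ge cj^{-3/2}$ for $j\le10/\theta$. Moreover, if $I_j'$ is an independent copy of $I_j$, then
$$2(1-g(j))\ge\E\big(1-\cos(\theta(I_j-I_j'))\big).$$
If $\theta\ge1/4$, the term $j=3$ proves \eqref{gap}, because $I_3$ takes the values $3,1,0$ with probabilities $q^2,qp,p$.

If $\theta<1/4$, consider $1/\theta\le j\le\pi/\theta$. As $pN\le1$, the quantity $p^2j\le\pi/x$ is small. Lemma \ref{L3}(iii) and Markov's inequality give $\P(I_j\ge3j/4)\ge1/2$, while \eqref{dom} and Lemma \ref{L3}(i) give
$$\P(I_j\le j/2)\ge\P(Q_j\le j/2)-p=\P(1\le Q_j\le j/2)\ge cp\sqrt j .$$
When $I_j\ge3j/4$ and $I'_j\le j/2$, we have $\theta(I_j-I_j')\in[1/4,\pi]$. Hence $1-g(j)\ge cp\sqrt j$, and summing over $j$ proves \eqref{gap}.

One of the two halves of $(\beta_1,\ldots,\beta_k)$ has sum at most $m/2$. By exchangeability and \eqref{gap}, on $\mathcal E$,
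$$\E\Big(\prod_{l=1}^kg(\beta_l)\,\Big|\,m\Big)\le2(1-cp)^{k/2}\max_{m/2\le m'\le m}\frac{b_{s,k/2}(m')}{b_{s,k}(m)}\le C\exp(-cx^{1/4}).$$
Here we used that, by \eqref{BT}, the numerator is at most $Ckm^{-3/2}$ and the denominator at least $ckm^{-3/2}$. By \eqref{prod}, the Cauchy--Schwarz inequality and Lemma \ref{L3}(ii), the event $\mathcal E$ contributes at most $C\exp(-cx^{1/4})$ to the expectation in the statement. By \eqref{off}, its complement contributes at most $Cx^{-2}$. \QED

\proofof{Theorem \ref{T1}(i)} Passing to subsequences, we may assume that $p\sqrt n\to a\in[0,\infty]$. Let $n_0=n$ if $a=0$ and $n_0=0$ otherwise. By \eqref{known}, $X_n=(I_n-n_0)/N^2$ converges in law to a variable $X$, which is $-Z^{-2}$, a multiple of $D(a)$, or $Z^2$. The density $\rho$ of $X$ is continuous and positive on an open interval $\mathcal J$ and vanishes outside it. One checks directly that $N^2\gamma_n(n_0+N^2\xi)\to\rho(\xi)$ locally uniformly on $\mathcal J$. For the integers $i$ in the statement, $\xi_i=(i-n_0)/N^2$ stays in a compact subset of $\mathcal J$.

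We have $(I_n/M)^8=w_n(X_n)$, where $w_n(\xi)=(n_0/M+p^2M\xi)^8$ converges locally uniformly to a polynomial $w$ which is positive on $\mathcal J$. Lemma \ref{L3}(ii) provides uniform integrability, so
$$\psi_n(x):=\E(w_n(X_n)\e^{\ii xX_n})\to\E(w(X)\e^{\ii xX}).$$
By Fourier inversion,
$$N^2w_n(\xi_i)\,\P(I_n=i)=\frac1{2\pi}\int_{|x|\le\pi N^2}\e^{-\ii x\xi_i}\psi_n(x)\,\d x .$$
Since $N\to\infty$, Lemma \ref{L4} and dominated convergence show that the right-hand side is $w(\xi_i)\rho(\xi_i)+o(1)$, uniformly in $i$. Thus $\P(I_n=i)\sim\gamma_n(i)\sim\P(\lceil Y_n\rceil=i)$ in the stated range. As $p^2Y_n/(1-Y_n/n)=Z^2$, this range carries nearly all the mass of $\lceil Y_n\rceil$ when the compact set is large. Convergence in total variation follows. \QED

For (ii), we first show that $Q_n$ and $Y_n$ agree up to the announced error.

\begin{lemma}\label{L5}
If $np\ge1$, then $W(Q_n,Y_n)\le CN$.
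\end{lemma}

\proof Write $Y=Y_n$, $\nu(i)=\P(Q_n=i)$ and $\mu(i)=\P(\lceil Y\rceil=i)$. Let $\omega(u)=u$ if $np^2\ge1$, and $\omega(u)=n-u$ otherwise. Transporting the unmatched mass through the zero of $\omega$, we get
\begin{align*}
W(Q_n,\lceil Y\rceil)&\le\sum_i\omega(i)|\mu(i)-\nu(i)|\\
&=2\sum_i\omega(i)(\mu(i)-\nu(i))^++\E(\omega(Q_n))-\E(\omega(\lceil Y\rceil)).
\end{align*}
Set $\eta(u)=1/u+pn/(n-u)+p^3u$. We claim that $\nu(\lceil u\rceil)\ge\gamma_n(u)(1-C\eta(u))$ for $0<u<n$. We may assume $\eta(u)<1/2$, so that $2<u<n-2$. The claim then follows from Lemma \ref{L3}(i) and the bound
$$\frac{\gamma_n(i)}{\gamma_n(u)}\ge\sqrt{\frac ui}\,\exp\left(-\frac{(pn)^2}{2(n-i)^2}\right),\qquad i=\lceil u\rceil .$$
So it is enough to bound $\E(\omega(Y)\min(1,\eta(Y)))$ and $\E(\omega(Q_n))-\E(\omega(Y))$ from above by $CN$. We use Lemma \ref{L3}(iii) and the formula $\E(Y)=\int_0^\infty u\e^{-pu-u^2/2n}\d u$. The latter follows from $a/(Z^2+a^2)=\int_0^\infty\e^{-ax}\cos(xZ)\,\d x$ and an integration by parts.

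Suppose $np^2\ge1$, so that $N=1/p$. Since $Y\le nY/(n-Y)=Z^2/p^2$, we have $Y\eta(Y)\le1+(Z^2+Z^4)/p$. Also
$$\E(Q_n)\le1+\int_0^\infty(u+2)\e^{-pu-u^2/2n}\d u\le\E(Y)+1+2/p .$$

Suppose $np^2<1$, so that $N=np$. Then $(n-Y)\min(1,\eta(Y))\le\min(n,np^2/Z^2)+2np$, whose mean is at most $Cnp$. As $1-q^{u+2}\le1-\e^{-pu}+2p+p^2u$, we also have
$$n-\E(Q_n)\le p+\int_0^\infty(u+2)(1-q^{u+2})\e^{-u^2/2n}\d u\le n-\E(Y)+Cnp .$$
This proves the lemma in both cases. \QED

\proofof{Theorem \ref{T1}(ii)} By \eqref{dom}, $\E((I_n-Q_n)^+)\le p\,\E(I_n)\le CN$. The Wasserstein distance is at least the difference of the means, so
$$W(I_n,Q_n)=\E(Q_n)-\E(I_n)+O(N).$$
We evaluate this difference with Lemma \ref{L3}(iii). We have $\pi_jq^j\le C(j+1)\e^{-j/\sqrt M}$. With $\sigma_j=\sum_{l=1}^j1/l$,
$$\prod_{l=1}^j\left(1-\frac rl\right)=1-r\sigma_j+O(r^2\sigma_j^2),\qquad \sigma_j=\frac12\ln M+O\left(1+\left|\ln\frac{j+1}{\sqrt M}\right|\right).$$
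Since $r=p+O(p^2)$ and $p\ln^2M$ is bounded, summing over $j$ gives
$$\E(Q_n)-\E(I_n)=\tfrac12\,p\ln(M)\,\E(Q_n)+O(pM).$$
Lemma \ref{L5} allows us to replace $Q_n$ by $Y_n$, which proves the first assertion. For $r=n^{-1/2}$ we have $M=n$ and $|D(p\sqrt n)-D(1)|\le Cn^{-1/2}$, which gives the second. \QED

\section{Largest components of the fireproof forest}

The results of this section come from the following identity in law. It is reminiscent of the conditional uniformity of the forest in the frozen Erd\H os--R\'enyi process of Contat and Curien \cite{CC}.

\begin{theorem}\label{T2}
Let $n\ge1$ and $r>0$ be arbitrary. Given that the fireproof vertices form a set $S$ of size $m\ge1$ and that $K_n=k$, the forest $\f$ has the law $\Pi_{m,k}$ on $S$.
\end{theorem}

Let $F_{n,1}\ge F_{n,2}\ge\cdots$ be the sizes of the trees of $\f$, and set
$$\delta=p\ln(1/p),\qquad\kappa=np\ln(np).$$
The limiting objects and the function $v$ are those of Section 2.1.

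\begin{theorem}\label{T3} Assume \eqref{H}.

\noindent{\rm (i)} If $\delta\sqrt n\to0$, then
$$\kappa^{-2}(n-F_{n,1},F_{n,2},F_{n,3},\ldots)\to\Big(\sum_jJ_j,J_1,J_2,\ldots\Big).$$
{\rm (ii)} If $\delta\sqrt n\to a\in(0,\infty)$, then $n^{-1}(F_{n,1},F_{n,2},\ldots)\to{\bf A}(a)$.

\noindent{\rm (iii)} If $\delta\sqrt n\to\infty$, then $\delta^2I_n\to\infty$ in probability and
$$\left(\tfrac12\delta^2F_{n,j}-v(\delta^2I_n)\right)_{j\ge1}\to(G_j)_{j\ge1},$$
the left-hand side being asymptotically independent of $I_n/M$.
\end{theorem}

We first spell out what this says about connectivity and about the largest tree.

\begin{corollary}\label{C1} Assume \eqref{H}.

\noindent{\rm (i)} If $\delta\sqrt n\to a\in[0,\infty]$, the probability that two independent uniform vertices of $[n]$ lie in the same tree of $\f$ tends to $\E(D(a))$, where $D(0)=1$ and $D(\infty)=0$.

\noindent{\rm (ii)} If $\delta\sqrt n\to\infty$, then $F_{n,1}\sim2\delta^{-2}\ln(\delta^2M)$ in probability. If $\liminf np^2>0$, this reads $F_{n,1}\sim4\delta^{-2}\ln\ln(1/p)$.

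\noindent{\rm (iii)} If $r=n^{-1/2}$, then in distribution, with $G_1$ and $D(1)$ independent,
$$\frac{\ln^2n}{8n}F_{n,1}-2\ln\ln n+\frac32\ln\ln\ln n\to G_1+\ln\frac{D(1)}{16\sqrt{2\pi}} .$$
\end{corollary}

\proof By \eqref{known}, $I_n/M$ stays away from $0$ and $\infty$ in probability. So (ii) follows from Theorem \ref{T3}(iii). So does (iii), since then $\delta^2=(1+O(n^{-1/2}))\ln^2n/(4n)$ and $I_n/n\to D(1)$.

The probability in (i) is $\E(\sum_j(F_{n,j}/n)^2)$, and the terms with $j>h$ add up to at most $1/h$. For $0<a<\infty$, it therefore tends to the mean of a size-biased pick from ${\bf A}(a)$. For $a=0$ we have $\kappa^2=o(n)$, so $F_{n,1}/n\to1$. For $a=\infty$, (ii) shows that $F_{n,1}/n\to0$. \QED

We now prove Theorem \ref{T2}, use it to estimate $K_n$, and deduce Theorem \ref{T3}.

\medskip
\proofof{Theorem \ref{T2}} Any tree is entirely fireproof with probability $q^{n-1}$, which settles the case $S=[n]$. Suppose $S\ne[n]$ and fix a tree $\tau$ on $[n]$. Let ${\bf f}$ and ${\bf g}$ be the forests that it induces on $S$ and $S^c$. For $x\in S^c$, let $d_x$ be the number of neighbors of $x$ in $S$. We claim that $S$ is the set of fireproof vertices of $\tau$ if and only if:

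(a) all edges with an endpoint in $S$ are cold;

(b) for the dynamics restricted to ${\bf g}$, every $x\in S^c$ burns, at some time $\zeta_x$;

(c) for every $x\in S^c$, the edges from $x$ to $S$ ring before $\zeta_x$.

\noindent Indeed, if $S$ is the fireproof set, no edge meeting $S$ ever burns. The dynamics on ${\bf g}$ then coincide with the restricted ones, and (a)--(c) follow. Conversely, assume (a)--(c) and suppose that there is a first fire which burns an edge meeting $S$. By (a), it starts in ${\bf g}$. It must therefore leave ${\bf g}$ at some vertex $x$ at time $\zeta_x$, which (c) forbids. So the vertices of $S$ are fireproof, and by (b) the others burn.

If ${\bf f}$ has $k$ trees, it has $m-k$ edges. The probability of (a)--(c) thus depends only on $m$, $k$, ${\bf g}$ and $(d_x)$. It remains to show that, for fixed $k$, ${\bf g}$ and $(d_x)$, the number of trees $\tau$ inducing ${\bf f}$ is proportional to the product of the sizes $m_1,\ldots,m_k$ of the trees of ${\bf f}$.

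Attach $d_x$ labeled half-edges to each $x\in S^c$. Suppose that ${\bf g}$ has $b$ trees, carrying $\Delta_1,\ldots,\Delta_b$ half-edges. We may assume that all $\Delta_j\ge1$ and that $\sum_j\Delta_j=k+b-1$, as otherwise there is no $\tau$. Each $\tau$ arises from exactly $\prod_xd_x!$ assignments of endpoints in $S$ to the half-edges. Contracting the trees of ${\bf f}$ and ${\bf g}$ turns $\tau$ into a bipartite tree. The number of bipartite trees with degrees $e_1,\ldots,e_k$ on one side and $\Delta_1,\ldots,\Delta_b$ on the other is, see \cite{Moon},
$$\frac{(b-1)!}{\prod_i(e_i-1)!}\cdot\frac{(k-1)!}{\prod_j(\Delta_j-1)!}.$$
Each of them arises from $\prod_j\Delta_j!\prod_im_i^{e_i}$ assignments. We sum over $e_i\ge1$ with $\sum_i(e_i-1)=b-1$. By the multinomial formula, the number of assignments that produce a tree is
$$(k-1)!\;m^{b-1}\prod_j\Delta_j\;\prod_im_i .$$
This depends on ${\bf f}$ only through the factor $\prod_im_i$, as required. \QED

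We can now count the paths of $\f$ in two ways: by Theorem \ref{T2} and \eqref{paths}, or by Lemma \ref{L2} and \eqref{Lag}. This gives, for every $\ell\ge0$,
\begin{equation}\label{key}
\E\left(I_n^{1-\ell}(I_n-K_n)_\ell\,;\,I_n\ge1\right)=\frac{n!}{n^{n-1}}\,[y^{n-1}]\,(qH(y))^\ell H'(y)\e^{ny}.
\end{equation}
Both of our estimates of $K_n$ come from this identity.

\begin{lemma}\label{L6}
{\rm (i)} For all $n$ and $p\le1/2$, $\ \E\left((K_n-\delta I_n)^2/I_n\,;\,I_n\ge1\right)\le C$.

\noindent{\rm (ii)} If \eqref{H} holds and $\kappa=O(\sqrt n)$, then $K_n/\kappa\to1$ in probability.
\end{lemma}

\proof (i) Let $\varrho=qH(1)=qp^r$. We combine \eqref{key} for $\ell=2,1,0$ with the coefficients $1,-2\varrho,\varrho^2$. As $I_n-K_n\le I_n$, this yields
$$\E\left(\frac{(K_n-(1-\varrho)I_n)^2}{I_n};I_n\ge1\right)\le1+\frac{n!\,q^2}{n^{n-1}}[y^{n-1}](H(y)-H(1))^2H'(y)\e^{ny}.$$
On the closed unit disc, $|1-y|\le|1-qy|+p\le2|1-qy|$, so that $|H'|\le4$. By Cauchy's formula on the unit circle, the last term is at most
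$$Cn^{3/2}\int_{-\pi}^\pi\theta^2\e^{-n(1-\cos\theta)}\d\theta\le C.$$
Finally $1-\varrho=\delta+O(p)$, and $p^2\,\E(I_n)\le C$ by Lemma \ref{L3}(ii).

(ii) The assumptions imply $p\sqrt n\to0$, so $(n-I_n)/\kappa^2\to0$ in probability by \eqref{known}. Fix $x>0$, and take $\ell=\lfloor xn/\kappa\rfloor$ and $t=(\ell+1)/n\sim x/\kappa$. Then $t\to0$, $p/t\to0$, and $t\sqrt n$ stays away from $0$. We divide both sides of \eqref{key} by
$$n^{1-\ell}(n-1)_\ell=n!\,n^{1-n}[y^{n-1}]y^\ell\e^{ny}.$$

The left-hand side becomes the mean, on $\{I_n\ge1\}$, of $(I_n/n)\prod_{j=1}^\ell(1-\varepsilon_j)^+$, where
$$\varepsilon_j=\frac1{1-j/n}\left(\frac{K_n-1}{I_n}+\frac{j(n-I_n)}{nI_n}\right)\ge0 .$$
In probability, $\sum_j\varepsilon_j=(x+o(1))K_n/\kappa+o(1)$. The product is always at most $\exp(-\sum_j\varepsilon_j)$, and $\max_j\varepsilon_j\to0$ on $\{K_n\le A\kappa\}$ for any fixed $A$. Hence the left-hand side is $\E(\e^{-xK_n/\kappa})+o(1)$.

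For the right-hand side, we use Cauchy's formula on the circle $y=(1-t)\e^{\ii\theta}$. We obtain the integral of
$$\Psi(y)=q^\ell(1-qy)^{r(\ell+1)}\frac{1-y}{1-qy}$$
against the complex measure
$$\frac{n'!}{(n')^{n'}}\exp\left(n'\e^{\ii\theta}-\ii n'\theta\right)\frac{\d\theta}{2\pi},\qquad n'=n-\ell-1 .$$
This measure has total mass $1$, and its modulus is at most $C\sqrt n\,\e^{-cn\theta^2}\d\theta$. Since $r(\ell+1)\sim x/\ln(np)\to0$, the function $\Psi$ is bounded and $q^\ell\to1$. For $|\theta|\le A/\sqrt n$, the modulus $|1-qy|$ is of order $t$. There we have $\ln(1-qy)\sim-\ln(np)$ and $(1-y)/(1-qy)\to1$, so that $\Psi\to\e^{-x}$ uniformly.

We conclude that $\E(\e^{-xK_n/\kappa})\to\e^{-x}$ for every $x>0$, which proves (ii). \QED

\proofof{Theorem \ref{T3}} By Theorem \ref{T2}, Lemma \ref{L1} applies conditionally on $(I_n,K_n)=(m,k)$. All the estimates below hold in probability.

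In cases (i) and (ii), $np\le1/p$ for large $n$, so $\kappa/\sqrt n\le\delta\sqrt n$. In case (ii) moreover $\ln(np)\sim\ln(1/p)$, so $\kappa/\sqrt n\to a$. By Lemma \ref{L6}(ii) and \eqref{known}, $K_n\sim\kappa\to\infty$ and $n-I_n=o(\kappa^2)$. The two claims now follow from Lemma \ref{L1}(i) and (ii).

In case (iii), \eqref{known} shows that $L=\delta^2I_n$ is of order $\delta^2M=\min(\delta^2n,\ln^2(1/p))$. Thus $L\to\infty$ and $\delta\ln L\to0$. By Lemma \ref{L6}(i), $K_n=\delta I_n(1+O(L^{-1/2}))$, so that
$$t=K_n/I_n=\delta(1+O(L^{-1/2})),\qquad\Lambda=K_n^2/I_n=L(1+O(L^{-1/2})).$$
By Lemma \ref{L1}(iii), the conditional law of $(\frac12t^2F_{n,j}-v(\Lambda))_j$ given $(I_n,K_n)$ converges to the law of $(G_j)$. This also gives the asymptotic independence. Finally, $v(\Lambda)-v(L)\to0$ and $(t^2-\delta^2)F_{n,j}=O(L^{-1/2}\ln L)\to0$, so we may replace $t$ and $\Lambda$ by $\delta$ and $L$. \QED

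\end{document}
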